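\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{st}{}{}{\itshape}{}{\bfseries}{:}{ }{\thmnumber{#2. }\thmname{#1}}
\newtheoremstyle{rk}{}{}{}{}{\bfseries}{:}{ }{\thmnumber{#2. }\thmname{#1}}
\theoremstyle{st}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{main}[lem]{Main Theorem}
\theoremstyle{rk}
\newtheorem{rem}[lem]{Remark}

\newcommand{\ka}{{\sf k}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}
\title{A short proof of the classification of\\ algebraic $(2,2)$-transformation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartolone, Di Bartolo and Strambach classified the imprimitive algebraic
transformation groups which are sharply 2-transitive on the set of blocks and
within each block, and sharply transitive on pairs of points from different
blocks. We give a short proof of their main theorem in every characteristic.
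Besides standard facts on algebraic groups it needs only Lazard's list of the
polynomial 2-cocycles of the additive group. We also correct the formula for
the action, and we find one inseparable family of actions in characteristic 2.
\end{abstract}

\paragraph{}
The multiply transitive actions of algebraic groups were determined by Knop
\cite{Knop}. It is natural to ask next for actions which are 2-transitive up to
a system of blocks, such as that of the affine group of the line over the dual
numbers. Finite groups of this kind are studied in \cite{BMS} and \cite{Reid},
and locally compact ones in \cite{DFS}. For algebraic groups, Bartolone,
Di Bartolo and Strambach \cite{BDS} imposed three conditions of sharp
transitivity, recalled in \S1. They showed that the group $G$ is then solvable
of dimension 4 and acts on a plane, and they listed the possible group laws.

Their proof is the only one we know. It begins with coordinates in which a
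maximal torus acts by triangular maps, and straightens these through several
lemmas. It then constructs a transversal subgroup when the unipotent radical
$G_u$ is commutative modulo its centre $Z$. In the opposite case it excludes
characteristic 2 by a long computation with derivatives.

Two observations remove these steps. First, let $N$ be the kernel of the action
on the blocks. An element of $G_u$ outside $N$ centralizes in $N$ nothing but
$Z$. Hence the commutator map is a monomial, and in characteristic $p$ all
$p$-th powers in $G_u$ are central. Groups of exponent 2 are commutative, so
the computation in characteristic 2 disappears. Secondly, cross sections can be
chosen equivariant under the torus from the start. All polynomials in the group
law are then homogeneous, and can be read off from Lazard's list.

No result of \cite{BDS} is assumed, but we owe several things to that paper.
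Most of the structural statements in our \S1 occur in its \S1, and the
alternating sum and the two explicit polynomials in our \S4 are taken from its
\S4. Lazard's list is used there too. We quote the arXiv version of \cite{BDS},
which omits the proofs of its auxiliary results. We have not compared our
arguments with the proofs of those results in the journal version. Our
Lemma~\ref{sharp} also follows from \cite{Knop}; we prove it directly.

The classification is stated in \S5. It agrees with the Main Theorem of
\cite{BDS} up to two necessary corrections, explained in
Remark~\ref{corr}: a term is missing there from the formula for the action,
and in characteristic 2 one family of the listed groups has a further action,
inseparably related to a listed one. The theory of affine groups that we use
can be found in \cite{Hum}, and that of quotients and principal bundles in
\cite[Chap.~III]{DG}.

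\paragraph{\S1.}
Let $\ka$ be an algebraically closed field of characteristic $p\ge0$. A
\emph{$p$-power} is a number $p^l$ with $l\ge0$ if $p>0$, and is the number 1
if $p=0$. Algebraic groups are reduced, but need not be affine or connected.
Intersections, kernels and sharp transitivity refer to $\ka$-points. If
$\ka^*$ acts on the additive group $\ka_+$ by $x\mapsto a^ex$, we call $e$ the
\emph{weight}.

Let an algebraic group $G$ act faithfully and transitively, with separable
orbit maps, on a variety $\Omega$ of positive dimension. As in \cite{BDS},
separability serves to identify $\Omega$ with $G/G_O$ for a fixed point
$O\in\Omega$. Let $\Ob$ be an invariant partition of $\Omega$ into at least two
blocks, each with at least two points. For a block $\Delta$, let $G_\Delta$ and
$G_{[\Delta]}$ be its setwise and pointwise stabilizers. Let $N$ be the
\emph{inertia subgroup}, that is, the kernel of the action on $\Ob$. The triple
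$(G,\Omega,\Ob)$ is a \emph{$(2,2)$-imprimitive algebraic group} if
\begin{enumerate}
\item $G_\Delta/G_{[\Delta]}$ is sharply 2-transitive on $\Delta$;
\item $G/N$ is sharply 2-transitive on $\Ob$;
\item $G$ is sharply transitive on the ordered pairs of points from different
blocks.
\end{enumerate}
We assume this from now on. We let $\Delta$ be the block of $O$, and put
$N_X=N\cap G_X$.

Note that an algebraic group which is sharply transitive on an irreducible
variety is connected. Indeed, the orbits of its identity component are closed
and correspond bijectively to its components.

\begin{lem}\label{sharp}
Let an algebraic group $H$ act sharply $2$-transitively on a variety $X$ of
positive dimension. Then $X$ is an irreducible curve, and $H$ is a
non-commutative semidirect product of $H_u\simeq\ka_+$ by a $1$-dimensional
torus. The group $H_u$ is sharply transitive on $X$, and the point stabilizers
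are the maximal tori.
\end{lem}

\begin{proof}
As $H$ is primitive, its nontrivial normal subgroups are transitive. In
particular $H^\circ$ is transitive, so $X$ is smooth and irreducible. Hence $H$
and its stabilizers $H_x$ are connected, and $\dim H=2\dim X$. The only fixed
point of $H_x$ is $x$, so the centre of $H$ is trivial. A connected algebraic
group is affine modulo its centre \cite[Theorem 13]{Ros}, so $H$ is affine.

The orbit $X\setminus\{x\}$ is a quotient of $H_x$ by a finite group scheme,
hence affine. If $V$ is an affine open neighbourhood of $x$, then
$V\setminus\{x\}$ is affine too, being the intersection of two affine open
sets. This is impossible if $\dim X\ge2$, since $V$ and $V\setminus\{x\}$ then
have the same regular functions. So $\dim X=1$ and $\dim H=2$.

Thus $H$ is solvable. It is not nilpotent, so $H_u$ and the maximal tori have
dimension 1. The normal subgroup $H_u$ is transitive and commutative, hence
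sharply transitive. So $H_x\cap H_u=1$ and $H_x$ is a maximal torus. All
maximal tori are conjugate to it.
\end{proof}

\begin{prop}\label{structure}
\leavevmode
\begin{enumerate}
\item[$a)$] No element $n\ne1$ of $N_O$ commutes with an element of $G$ which
moves $\Delta$.
\item[$b)$] $N$ is a connected commutative unipotent group of dimension $2$,
of exponent $p$ if $p>0$, and $N_O\simeq\ka_+$.
\item[$c)$] $G$ is connected, affine and solvable, with $G=G_u\rtimes T$ and
$G_O=N_O\rtimes T$ for a torus $T=\ka^*$. The group $G_u/N\simeq\ka_+$ is
sharply transitive on $\Ob$, and the weight $e_3$ of $T$ on it may be taken to
be a $p$-power.
\end{enumerate}
\end{prop}

\begin{proof}
By condition 1, $\Delta$ is the union of two orbits of $G_O$. So its preimage
$G_\Delta$ under the orbit map is a constructible subgroup, and is therefore
closed. Hence $\Delta$ and $N$ are closed.

Let $O'$ be a point of another block $\Delta'$. By condition 2 we have
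$N=G_\Delta\cap G_{\Delta'}$, so by condition 3 the group $N$ is sharply
transitive on $\Delta\times\Delta'$. Consequently $N_O$ is sharply transitive
on $\Delta'$, and
\[
N=N_ON_{O'},\qquad N_O\cap N_{O'}=1 .
\]
An element of $N_O$ which commutes with $g$ also fixes $g(O)$. This proves
$a)$.

If $\Delta$ were finite, then $N$ would be finite and so centralized by
$G^\circ$. As $N_O\ne1$, part $a)$ would confine the orbit $G^\circ(O)$ to
$\Delta$, contrary to $\dim\Omega>0$. So Lemma~\ref{sharp} applies to the group
induced on each block. In particular $\Delta'$ is an irreducible curve, and
$N_O$ is connected of dimension 1. It maps injectively to
$G_{\Delta'}/G_{[\Delta']}$, and its image has no fixed point, so is not a
torus. Hence $N_O\simeq\ka_+$. The stabilizer of $O$ in $G_\Delta/G_{[\Delta]}$
is a torus, so $N_O$ acts trivially on $\Delta$. Thus $N_O=N\cap G_{[\Delta]}$
is normal in $N$, and likewise $N_{O'}$. So multiplication
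$N_O\times N_{O'}\to N$ is a bijective homomorphism, and $b)$ follows.

As $G_\Delta/G_{[\Delta]}$ is connected and not commutative, $N$ has infinite
index in $G_\Delta$. So there are infinitely many blocks, and
Lemma~\ref{sharp} applies to $G/N$ acting on $G/G_\Delta$. It follows that $G$
is connected, affine and solvable, that $G_u/N\simeq\ka_+$ is sharply
transitive on $\Ob$, and that $G_\Delta/N$ is a 1-dimensional maximal torus of
$G/N$. The group $G_O$ maps onto this torus with kernel $N_O$. Hence
$G_O=N_O\rtimes T$ with $T\simeq\ka^*$, and $G=G_u\rtimes T$. An element of $T$
which centralizes $G_u/N$ fixes every block, so lies in $T\cap N=1$. Thus
$a\mapsto a^{e_3}$ is injective. After replacing $a$ by $a^{-1}$ if necessary,
$e_3$ is a $p$-power.
\end{proof}

The next proposition is the key to the classification.

\begin{prop}\label{key}
The centre $Z$ of $G_u$ lies in $N$, both $Z$ and $N/Z$ are isomorphic to
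$\ka_+$, and $Z\cap N_O=1$. Moreover:
\begin{enumerate}
\item[$a)$] If $p>0$, then $G_u/Z$ has exponent $p$.
\item[$b)$] For $u\in G_u$ and $n\in N$ the commutator $unu^{-1}n^{-1}$ lies in
$Z$. For a suitable coordinate on $Z$ it equals $y^{h_2}x^{h_3}$, where $x$ and
$y$ are the coordinates of $uN$ and $nZ$, and $h_2,h_3$ are $p$-powers.
\item[$c)$] The weights $e_1,e_2$ of $T$ on $Z$ and $N/Z$ satisfy
\begin{equation}\label{weights}
e_1=e_2h_2+e_3h_3 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Every $u\in G_u\setminus N$ moves $\Delta$, so by
Proposition~\ref{structure}$a$ it commutes with no element $\ne1$ of $N_O$. In
particular $C=[G_u,N]$ is nontrivial. As $G_u$ is nilpotent, the connected
groups $N\supset C\supset[G_u,C]$ have strictly decreasing dimensions. So $C$
has dimension 1 and is central in $G_u$. Hence $C\cap N_O=1$ and $N=CN_O$, and
we conclude:
\begin{equation}\label{cent}
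\text{the centralizer in $N$ of every $u\in G_u\setminus N$ is $C$.}
\end{equation}
No such $u$ is central, so $Z=C$.

Let $p>0$ and $u\in G_u\setminus N$. Then $u^p$ lies in $N$ and commutes with
$u$, so $u^p\in Z$ by \eqref{cent}. For $u\in N$ we have $u^p=1$. This proves
$a)$.

The commutator induces a bi-additive morphism $G_u/N\times N/Z\to Z$, that is,
a polynomial in $x$ and $y$. By \eqref{cent} it has no zero with $xy\ne0$. So
it is a unit of $\ka[x^{\pm1},y^{\pm1}]$, hence a monomial. Additivity makes
its exponents $p$-powers, and rescaling the coordinate on $Z$ makes its
coefficient 1. This proves $b)$, and $c)$ says that the commutator map is
$T$-equivariant.
\end{proof}

\paragraph{\S2.}
We need two tools for extensions of $\ka_+$. For polynomials $g$ and $f$ put
\begin{align*}
\delta^1g(x,y)&=g(x)+g(y)-g(x+y),\\
\delta^2f(x,y,z)&=f(x,y)+f(x+y,z)-f(y,z)-f(x,y+z).
\end{align*}
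The \emph{cocycles} are the $f$ with $\delta^2f=0$, and the \emph{coboundaries}
are the $\delta^1g$. For $p>0$ we call
\[
W_r=\sum_{i=1}^{p-1}\frac1p\binom pi x^{ip^r}y^{(p-i)p^r}\quad(r\ge0),
\qquad B_{r,s}=x^{p^r}y^{p^s}\quad(0\le r<s)
\]
the \emph{basic cocycles}. For $p=0$ there are none. The following theorem goes
back to Lazard \cite{Laz}; for this form see \cite[II, \S3, 4.6]{DG}.

\begin{thm}\label{lazard}
The basic cocycles form a basis of the $\ka$-vector space of cocycles modulo
coboundaries.
\end{thm}

The degrees $p^{r+1}$ and $p^r+p^s$ of the basic cocycles are pairwise
distinct. So a homogeneous cocycle of degree $d>0$ has the form
\begin{equation}\label{hom}
c\,\kappa+c'\,\delta^1(x^d)\qquad(c,c'\in\ka),
\end{equation}
where $\kappa$ is the basic cocycle of degree $d$, or 0 if there is none.

Let $c\ne0$, and consider the group $\ka^2$ with the product
$(x_1+y_1+c\kappa(x_2,y_2),\,x_2+y_2)$. For $\kappa=B_{r,s}$ it is not
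commutative. For $\kappa=W_r$ it is not of exponent $p$. Indeed
$(0,1)^p=(-c,0)$, because over the integers
\[
\sum_{j=1}^{p-1}W_0(j,1)=\sum_{j=1}^{p-1}\frac{(j+1)^p-j^p-1}{p}=p^{p-1}-1 .
\]

The second tool is the usual projection onto a weight space.

\begin{lem}\label{section}
Let $\ka^*$ act by automorphisms on a connected unipotent group $E$. Let
$V=\ka_+^r$ be a closed invariant normal subgroup on which $\ka^*$ acts
diagonally with weights $w_1,\dots,w_r$, and let $E/V=\ka_+$ have weight $w$.
Then $E\to E/V$ has a regular equivariant section $\sigma$ with $\sigma(0)=1$.

For any such section write $\sigma(x)\sigma(y)=f(x,y)\,\sigma(x+y)$, with
$f=(f_1,\dots,f_r)$. Then $f(x,0)=f(0,y)=0$. If $(w_i,w)\ne(0,0)$, then $f_i$
is zero or homogeneous of degree $w_i/w>0$.
\end{lem}

\begin{proof}
A principal $\ka_+^r$-bundle over an affine variety is trivial. So there is a
morphism $\nu=(\nu_1,\dots,\nu_r):E\to V$ with
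\[
\nu(vg)=v+\nu(g)\qquad(v\in V,\ g\in E).
\]
Let $a\in\ka^*$ act on $v$ and $g$ in this identity, and compare the
coefficients of $a^{w_i}$ in the $i$-th coordinate. This shows that the
identity survives when each $\nu_i$ is replaced by its component of weight
$w_i$. So we may take $\nu$ equivariant. Subtracting the fixed vector $\nu(1)$,
we may also assume $\nu(1)=0$. Now $\nu$ and the projection give an equivariant
isomorphism of varieties $E\to V\times\ka$. Let $\sigma(x)$ be the preimage of
$(0,x)$. The statements on $f$ follow from $\sigma(0)=1$ and
$f_i(a^wx,a^wy)=a^{w_i}f_i(x,y)$.
\end{proof}

Suppose that $d=w_i/w$ is a positive integer, and let $v(x)\in V$ have $i$-th
coordinate $cx^d$ and all other coordinates zero. Then $v(x)\sigma(x)$ is
another section as in the lemma. Passing to it adds to $f$ the term
\begin{equation}\label{change}
v(x)+\sigma(x)v(y)\sigma(x)^{-1}-v(x+y).
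\end{equation}

\paragraph{\S3.}
We now put coordinates on $N$ and $G_u$, and settle the case where $G_u/Z$ is
commutative.

\begin{prop}\label{inertia}
$N$ is a vector group with coordinates $(x_1,x_2)$ of weights $e_1,e_2$, where
$x_1$ extends the coordinate of $Z$ and $x_2$ is that of $N/Z$. They can be
chosen so that either $N_O=\{(0,t):t\in\ka\}$, or
\begin{equation}\label{exc}
p=2,\qquad h_2=1,\qquad e_1=-e_3h_3,\qquad e_2=2e_1
\end{equation}
and $N_O=\{(t,ct^2):t\in\ka\}$ with $c\ne0$.
\end{prop}

\begin{proof}
By \eqref{weights} we have $(e_1,e_2)\ne(0,0)$. So Lemma~\ref{section}, applied
to $Z\subset N$, gives a homogeneous cocycle $f$. By \eqref{hom} and
\eqref{change} we may take $f$ to be a multiple of a basic cocycle, or zero.
Since $N$ is commutative, and of exponent $p$ if $p>0$, we get $f=0$. This
proves the first statement.

Write the embedding $\ka_+\simeq N_O\to N$ as $t\mapsto(g_1(t),g_2(t))$, and
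let $e$ be the weight of $N_O$. The polynomials $g_i$ are additive, and
$g_i(a^et)=a^{e_i}g_i(t)$. As $Z\cap N_O=1$, the map $g_2$ is injective. So
$g_2$ is a monomial whose degree $h$ is a $p$-power, and $e_2=he$.

If $h=1$, then $N_O$ is the graph $x_1=g(x_2)$ of an additive equivariant
polynomial $g$, and we replace $x_1$ by $x_1-g(x_2)$.

If $h>1$, then $g_2'(0)=0$. An embedding has nonzero differential, so
$g_1'(0)\ne0$, and hence $e=e_1$. Now \eqref{weights} reads
$e_1(1-hh_2)=e_3h_3$. Thus $hh_2-1$ is prime to $p$ and divides a $p$-power, so
$hh_2=2$. This gives $h=2$ and \eqref{exc}. Finally $g_1$ is linear, because
$e=e_1\ne0$.
\end{proof}

We call the second alternative \emph{exceptional}.

Apply Lemma~\ref{section} to $N\subset G_u$. Write $f=(\beta,\psi)$, and denote
$(x_1,x_2)\sigma(x_3)$ by $(x_1,x_2,x_3)$. Then $a\in T$ acts on $G_u$ by
\begin{equation}\label{torus}
(x_1,x_2,x_3)\mapsto(a^{e_1}x_1,\,a^{e_2}x_2,\,a^{e_3}x_3).
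\end{equation}
By Proposition~\ref{key}$b$, conjugation by $\sigma(x_3)$ sends $(y_1,y_2)$ to
$(y_1+y_2^{h_2}x_3^{h_3},y_2)$. So the product $(x_1,x_2,x_3)(y_1,y_2,y_3)$ is
\begin{equation}\label{law}
\big(x_1+y_1+y_2^{h_2}x_3^{h_3}+\beta(x_3,y_3),\;
x_2+y_2+\psi(x_3,y_3),\;x_3+y_3\big).
\end{equation}
Each of $\beta$, $\psi$ is zero or homogeneous, of degree $e_1/e_3$, $e_2/e_3$
respectively. Associativity of \eqref{law} amounts to
\begin{equation}\label{assoc}
\delta^2\psi=0,\qquad \delta^2\beta(x,y,z)=x^{h_3}\,\psi(y,z)^{h_2}.
\end{equation}
Three changes preserve \eqref{torus}, the shape of \eqref{law}, and the form of
$N_O$. The first two are instances of \eqref{change}.
\begin{enumerate}
\item[(i)] If $d=e_2/e_3$ is a positive integer, we may add any multiple of
$\delta^1(x^d)$ to $\psi$. This may alter $\beta$.
\item[(ii)] If $d=e_1/e_3$ is a positive integer, we may add any multiple of
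$\delta^1(x^d)$ to $\beta$. This does not alter $\psi$.
\item[(iii)] We may replace $(x_1,x_2)$ by $(\lambda^{h_2}x_1,\lambda x_2)$
with $\lambda\in\ka^*$. This multiplies $\beta$ by $\lambda^{h_2}$ and $\psi$
by $\lambda$.
\end{enumerate}

The cocycle $\psi$ defines the group $G_u/Z$. By \eqref{hom}, (i) and (iii) we
may take it to be zero or basic. It is not $W_r$, by Proposition~\ref{key}$a$.
So $\psi=0$ if $G_u/Z$ is commutative, and $\psi=B_{m,n}$ for some $m<n$
otherwise. If $\psi=0$, then $\beta$ is a cocycle by \eqref{assoc}, and we
treat it in the same way, using (ii) and (iii). In the exceptional case
$e_1/e_3$ and $e_2/e_3$ are negative, so $\beta=\psi=0$, and we use (iii) to
make $c=1$ instead. We have proved

\begin{prop}\label{comm}
If $G_u/Z$ is commutative, we may take $\psi=0$, and $\beta$ zero or basic. In
the exceptional case $\beta=\psi=0$, and we may take
$N_O=\{(t,t^2,0):t\in\ka\}$.\hfill$\Box$
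\end{prop}

\paragraph{\S4.}
It remains to treat the case where $G_u/Z$ is not commutative. Then $p>0$ and
$\psi=B_{m,n}$. Moreover $p\ne2$, since $G_u/Z$ has exponent $p$ and every
group of exponent 2 is commutative.

Put $q=h_3$, $A=h_2p^m$ and $B=h_2p^n$. These are $p$-powers with $A<B$, and
\eqref{assoc} becomes
\begin{equation}\label{mono}
\delta^2\beta=x^qy^Az^B .
\end{equation}
Take the alternating sum of both sides over the permutations of $x,y,z$. On the
left it vanishes: the terms $\beta(x+y,z)$ and $\beta(x,y+z)$ are each fixed by
a transposition, while $\beta(x,y)$ and $\beta(y,z)$ differ by an even
permutation. So the six monomials on the right are not all distinct, which
means $q=A$ or $q=B$. Put
\begin{equation}\label{beta}
\beta_0(x,y)=
\begin{cases}
\frac12\,x^{2q}y^B&\text{if }q=A,\\[2pt]
x^{q+A}y^q+\frac12\,x^Ay^{2q}&\text{if }q=B.
\end{cases}
\end{equation}
This polynomial solves \eqref{mono}, since
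\begin{gather*}
\delta^2(x^{2q}y^B)=2x^qy^qz^B,\qquad \delta^2(x^Ay^{2q})=-2x^Ay^qz^q,\\
\delta^2(x^{q+A}y^q)=(x^qy^A+x^Ay^q)z^q .
\end{gather*}
Hence $\beta-\beta_0$ is a homogeneous cocycle of degree $d=q+A+B$. As $p>2$,
the digits of $d$ in base $p$ add up to 3. For the degree of a basic cocycle
they add up to 1 or 2. So by \eqref{hom} the difference $\beta-\beta_0$ is a
multiple of $\delta^1(x^d)$, and (ii) removes it. This gives

\begin{prop}\label{noncomm}
If $G_u/Z$ is not commutative, then $p>2$. We may take $\psi=B_{m,n}$, where
$h_3=h_2p^m$ or $h_3=h_2p^n$, and $\beta=\beta_0$.\hfill$\Box$
\end{prop}

\paragraph{\S5.}
Only the action on $\Omega$ is left to compute. We write $(u_1,u_2,u_3,a)$ for
the product of $(u_1,u_2,u_3)\in G_u$ and $a\in T$. In the notation of
\cite{BDS}, $\psi_2=\psi$ and $\psi_1=y_2^{h_2}x_3^{h_3}+\beta(x_3,y_3)$.

\begin{main}\label{main}
Let $(G,\Omega,\Ob)$ be a $(2,2)$-imprimitive algebraic group.

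\smallskip\noindent{\rm I.} As an algebraic group, $G$ is the semidirect
product $G_u\rtimes\ka^*$, where $G_u$ is $\ka^3$ with the product \eqref{law}
and $\ka^*$ acts by \eqref{torus}. Here $h_2,h_3,e_3$ are $p$-powers, $e_2$ is
an integer, and $e_1=e_2h_2+e_3h_3\ne0$. If $\beta\ne0$, then
\[
e_1=e_3\deg\beta,\qquad e_2=e_3\,\frac{\deg\beta-h_3}{h_2}.
\]
One of the following holds:
\begin{enumerate}
\item[$a)$] $\psi=0$, and either $\beta=0$, or $p>0$ and $\beta$ is one of
\[
\sum_{i=1}^{p-1}\frac1p\binom pi x_3^{ip^r}y_3^{(p-i)p^r}\quad(r\ge0),\qquad
x_3^{p^r}y_3^{p^s}\quad(0\le r<s);
\]
\item[$b)$] $p>2$, $\psi=x_3^{p^m}y_3^{p^n}$ with $0\le m<n$, and, writing
$h_i=p^{l_i}$, either
\begin{align*}
l_3-l_2&=m,&\beta&=\tfrac12\,x_3^{2p^{l_3}}y_3^{p^{l_2+n}},\qquad\text{or}\\
l_3-l_2&=n,&\beta&=x_3^{p^{l_3}+p^{l_2+m}}y_3^{p^{l_3}}
+\tfrac12\,x_3^{p^{l_2+m}}y_3^{2p^{l_3}}.
\end{align*}
\end{enumerate}

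\noindent{\rm II.} The variety $\Omega$ is the plane $\ka^2$, and the blocks
are the lines $y=\mathrm{const}$. With $y'=a^{e_3}y$, the element
$(u_1,u_2,u_3,a)$ sends $(x,y)$ to
\begin{equation}\label{action}
\Big(u_1+a^{e_1}x+\beta(u_3,y')-\big(u_2+\psi(u_3,y')\big)^{h_2}(u_3+y')^{h_3},
\;u_3+y'\Big).
\end{equation}
The only exception occurs when \eqref{exc} holds, so that $\beta=\psi=0$. Then
the image may instead be
\begin{equation}\label{action2}
\big(u_1^2+u_2+a^{e_2}x+u_2^2\,(u_3+y')^{2h_3},\;u_3+y'\big).
\end{equation}
The maps \eqref{action2} are exactly the maps \eqref{action} for
$\beta=\psi=0$, exponents $(2,2h_3)$ and weights $(e_2,e_2,e_3)$. So, as a
group of transformations of the plane, $G$ is always given by \eqref{action}.

\smallskip\noindent{\rm III.} Conversely, all these data define
$(2,2)$-imprimitive algebraic groups.
\end{main}

\begin{proof}
Part I, apart from $e_1\ne0$, is contained in \eqref{weights} and
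Propositions~\ref{comm} and~\ref{noncomm}.

Suppose first that $N_O=\{(0,t,0)\}$. We have
\[
(u_1,u_2,u_3)(0,t,0)=(u_1+t^{h_2}u_3^{h_3},\,u_2+t,\,u_3).
\]
So the fibres of the separable surjection
\[
\pi:G\to\ka^2,\qquad(u_1,u_2,u_3,a)\mapsto(u_1-u_2^{h_2}u_3^{h_3},\,u_3)
\]
are the left cosets of $G_O=N_OT$, and $\pi$ identifies $\Omega=G/G_O$ with
$\ka^2$. As $G_\Delta=NT$ is given by $u_3=0$, the blocks are the lines
$y=\mathrm{const}$. The point $(x,y)$ is $\pi(x,0,y,1)$. Its image under
$(u_1,u_2,u_3,a)$ is obtained by applying $\pi$ to
$(u_1,u_2,u_3)(a^{e_1}x,0,y')$, and this gives \eqref{action}. On the block
$y=0$ the group $G_\Delta$ induces the maps $x\mapsto u_1+a^{e_1}x$. So
condition 1 is equivalent to $e_1\ne0$.

In the exceptional case $e_1\ne0$ by \eqref{exc}. Let $G'$ be the group of
type $a)$ with $\beta=0$, exponents $(2,2h_3)$ and weights $(e_2,e_2,e_3)$.
These satisfy \eqref{weights}, because $e_2=-2e_3h_3$. Since $p=2$ and
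$e_2=2e_1$, formulas \eqref{torus} and \eqref{law} show that
\[
\varphi:G\to G',\qquad(u_1,u_2,u_3,a)\mapsto(u_1^2+u_2,\,u_2,\,u_3,\,a)
\]
is a bijective homomorphism. It maps $G_O=\{(t,t^2,0,a)\}$ onto
$\{(0,t,0,a)\}$. Let $G$ act on $\ka^2$ through $\varphi$ and the action
\eqref{action} of $G'$. This is the action \eqref{action2}, and the stabilizer
of the origin is $G_O$. The orbit map of the origin is
$(u_1^2+u_2+u_2^2u_3^{2h_3},\,u_3)$, which has surjective differential. So it
identifies $\Omega$ with $\ka^2$, and the blocks are again the fibres of $u_3$.
This proves II.

For III, the listed polynomials satisfy \eqref{assoc}, so \eqref{law} is a
group law. The relations between the weights make \eqref{torus} an
automorphism. The map $\pi$ shows that \eqref{action} is a transitive action
with separable orbit maps, and we have seen that it satisfies condition 1. On
the blocks it induces the maps $y\mapsto u_3+a^{e_3}y$, which gives
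condition~2. The element $(0,t,0,a)$ of the stabilizer of the origin sends
$(0,1)$ to $(-t^{h_2}a^{e_3h_3},a^{e_3})$. So this stabilizer is sharply
transitive on the points with $y\ne0$, which gives condition 3 and
faithfulness. These properties pass to \eqref{action2} through the bijection
$\varphi$, and its separability was checked above.
\end{proof}

\begin{rem}\label{corr}
Part I is the list of groups in \cite[Main Theorem]{BDS}. Part II departs from
the statement given there in two places.

First, the formula for the action in the arXiv version of \cite{BDS} is
\eqref{action} without the term
$(u_2+\psi(u_3,y'))^{h_2}(u_3+y')^{h_3}$. That formula does not involve $u_2$,
so it cannot define a faithful action. The intended action, the one on
$G_u/N_O$ described in \cite[Remark 6]{BDS}, is \eqref{action}.

Secondly, the action \eqref{action2} is needed if we classify up to
isomorphisms that are biregular on $G$. Under \eqref{action} the subgroups $Z$
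and $N_O$ are transversal at the identity, whereas under \eqref{action2} they
are tangent. Both subgroups are determined by the triple and the point $O$, so
no such isomorphism turns \eqref{action2} into an action \eqref{action}. In
other words, the decomposition $N=Z\times N_O$ of \cite[Proposition 5]{BDS}
always holds for abstract groups, but for algebraic groups it fails in exactly
this family. Its first member has $h_2=h_3=1$ and weights $(-1,-2,1)$. If
bijective homomorphisms of algebraic groups are admitted as isomorphisms, then
$\varphi$ removes the exception.
\end{rem}

\end{document}
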